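\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\te}{\tilde\eta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fp}{f.p.}
\DeclareMathOperator{\Ai}{Ai}

\title{\bf Eigenvalues of the Gross--Pitaevskii ground state\\
beyond the Thomas--Fermi approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the linearization of the Gross--Pitaevskii equation at its exact ground state, for a smooth trap in any space dimension. We prove that the rescaled eigenvalues converge in the Thomas--Fermi limit $\eps\to0$ to those of Stringari's hydrodynamic problem, and we compute the corrections of orders $\eps^2\log\eps$ and $\eps^2$, with a remainder $O(\eps^{8/3}\log\eps)$. For the one-dimensional parabolic trap both corrections are obtained in closed form. We also treat the model problem of Gallo and Pelinovsky, for which the rate $\eps^{1/3-\delta}$ was proved and the rate $\eps^2$ was suggested by numerics. Its exact rate is $\eps^{2/3}$.
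\end{abstract}

\section{Introduction}

A repulsive Bose--Einstein condensate held in a trap $V$ is modelled by the Gross--Pitaevskii equation
\begin{equation}\label{GP}
iu_t+\eps^2\Delta u+A(x)u-|u|^2u=0,\qquad A:=1-V,\quad x\in\R^d,\quad d\ge1 ,
\end{equation}
where $\eps>0$ is small when the cloud is large. Throughout, we assume that
\begin{itemize}
\item[(H)] $V\in C^\infty(\R^d)$, $V(x)\to+\infty$ as $|x|\to\infty$, the set $\Omega=\{A>0\}$ is non-empty and connected, and $\nabla A\ne0$ on $\Sigma=\{A=0\}$.
\end{itemize}
All parabolic traps $V=\sum c_jx_j^2$ with $c_j>0$ satisfy (H). For small $\eps$, minimization of the energy gives the ground state $\eta=\eta_\eps$ (see \cite{BO,KS}). It is a smooth, bounded, positive solution of
\begin{equation}\label{GS}
\eps^2\Delta\eta+(A-\eta^2)\eta=0,\qquad
\eta\in\cH:=\{w\in H^1(\R^d):\ |A|^{1/2}w\in L^2(\R^d)\},
\end{equation}
and no other property of it will be used. As $\eps\to0$, it approaches the Thomas--Fermi profile $\eta_0=\sqrt{A_+}$. Its small oscillations are governed by the spectral problem
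\begin{equation}\label{BdG}
L_+u=-\lambda w,\quad L_-w=\lambda u,\qquad L_-=-\eps^2\Delta-A+\eta^2,\quad L_+=L_-+2\eta^2 .
\end{equation}
The eigenvalues are $\lambda=\pm i\eps\sqrt{\gamma_{n,\eps}}$, where $0=\gamma_{0,\eps}<\gamma_{1,\eps}\le\gamma_{2,\eps}\le\cdots$ are the eigenvalues of $L_-w=\eps^2\gamma L_+^{-1}w$, counted with multiplicity.

Stringari \cite{S} derived the formal limit
\begin{equation}\label{lim}
-2\dv(A\nabla\phi)=\gamma\phi\quad\text{in }\Omega .
\end{equation}
We understand (\ref{lim}) as the eigenvalue problem for the pair of forms
$$
a_0(\phi)=\int_\Omega A|\nabla\phi|^2dx,\qquad b_0(\phi)=\frac12\int_\Omega\phi^2dx
$$
on $\cH_0=\{\phi\in L^2(\Omega):\sqrt A\,\nabla\phi\in L^2(\Omega)\}$. Baouendi \& Goulaouic \cite{BG} proved that the variational solution of $-\dv(A\nabla\phi)+A\phi=f$ belongs to $H^{j+1}(\Omega)$ if $f\in H^j(\Omega)$, for each $j\ge0$. Hence (\ref{lim}) has a discrete spectrum $0=\gamma_0<\gamma_1\le\cdots$, and its eigenfunctions lie in $C^\infty(\overline\Omega)$. (For parabolic traps they are polynomials, and \cite{BG} is not needed.)

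Gallo \& Pelinovsky \cite{GP1} took $d=1$, $V=x^2$, and replaced $\eta$ by $\eta_0$ in (\ref{BdG}). For the eigenvalues $\hat\gamma_{n,\eps}$, $n\ge1$, of this model problem they proved
\begin{equation}\label{old}
|\hat\gamma_{n,\eps}-2n(n+1)|\le C_{n,\delta}\,\eps^{1/3-\delta}\qquad\text{for every }\delta>0,
\end{equation}
and their computations indicated the rate $\eps^2$. The problem (\ref{BdG}) itself was left untreated. Kevrekidis \& Pelinovsky \cite{KP} recorded the convergence $\gamma_{n,\eps}\to\gamma_n$ as an open problem for $V=|x|^2$, and showed that for $d\ge2$ the model problem has a different formal limit. The ground state has since been described accurately through the Painlev\'e-II equation, by Gallo \& Pelinovsky \cite{GP2} for the isotropic parabolic trap and by Karali \& Sourdis \cite{KS} for general planar traps. Its energy was expanded by Gallo \cite{G}. We know of no earlier proof of the convergence of the eigenvalues of (\ref{BdG}).

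We prove this convergence under (H) and find the next two terms. For $\phi\in C^\infty(\overline\Omega)$ and $\xi\in\R^d$, put
\begin{align*}
S&=4D^2\phi-2(\Delta\phi)I,\\
F(\xi)&=2\,S\xi\cdot(D^2\phi)\xi-\xi\cdot\big((\nabla\phi\cdot\nabla)S\big)\xi-4(\xi\cdot\nabla\phi)(\xi\cdot\nabla\Delta\phi),\\
G&=\nabla\phi\cdot\nabla\Delta^2\phi+2\Delta\phi\,\Delta^2\phi-2D^2\phi:D^2\Delta\phi .
\end{align*}
Let $\nn$ be the unit normal to $\Sigma$, let $\zeta$ be the Riemann zeta function, and set
$$
\Lambda=\log(1/\eps),\qquad \kappa=\tfrac1{12}(1-\log2)-2\zeta'(-1)=0.3564\ldots
$$
We define two quadratic forms in $\phi$ by
\begin{align*}
\cB(\phi)&=\frac16\int_\Sigma|\nabla A|\,F(\nn)\,d\Sigma,\\
\cC(\phi)&=\int_\Sigma|\nabla A|\Big[\Big(\kappa-\frac{\log|\nabla A|}6\Big)F(\nn)-\frac{(\nn\cdot S\nn)^2}{24}\Big]d\Sigma
+\fp\!\int_\Omega\frac{F(\nabla A)}{4A}dx+\int_\Omega AG\,dx ,
\end{align*}
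where $\fp\int_\Omega\frac fA=\lim_{\delta\to0}\big(\int_{\{A>\delta\}}\frac fA+\log\delta\int_\Sigma\frac f{|\nabla A|}\big)$.

\begin{main}
Assume {\rm(H)}. Then $\gamma_{n,\eps}\to\gamma_n$ as $\eps\to0$ for every $n$. Let $\gamma=\gamma_k=\dots=\gamma_{k+p-1}>0$ be an eigenvalue of (\ref{lim}) of multiplicity $p$, with eigenspace $E$. Let $\beta_1(\eps)\le\dots\le\beta_p(\eps)$ be the eigenvalues of the form $\Lambda\cB+\cC$ relative to $a_0$ on $E$. Then
$$
\gamma_{k+i-1,\eps}=\gamma+\eps^2\beta_i(\eps)+O(\eps^{8/3}\Lambda),\qquad 1\le i\le p .
$$
In particular, $|\gamma_{n,\eps}-\gamma_n|\le C_n\,\eps^2\log(1/\eps)$ for sufficiently small $\eps$.
\end{main}

The last bound is sharp, as the parabolic trap shows.

\begin{cor}\label{cor}
{\rm(i)} Let $d=1$, $V=x^2$, $n\ge1$, $N=n(n+1)$ and $H_n=1+\frac12+\dots+\frac1n$. Then
$$
\gamma_{n,\eps}=2N+\frac{(2n+1)N(N-2)}{8}\,\eps^2\Big[\frac23\Lambda-2H_n+\frac76+\log2-8\zeta'(-1)\Big]+O(\eps^{8/3}\Lambda).
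$$
{\rm(ii)} Let $d\ge2$ and $V=|x|^2$. For integers $j,l\ge0$, put $\mu=2j^2+2jl+dj+l$ and $J=l(l+d-2)$. The $\gamma_{n,\eps}$ fall into groups labelled by $(j,l)$, with one member for each element of a basis of spherical harmonics of degree $l$, and the members of a group equal
$$
4\mu+\frac{4j+2l+d}{3}\Big[(2-d)\mu(\mu-d)+J(4\mu-d-2)\Big]\eps^2\Lambda+O(\eps^2).
$$
\end{cor}

The method also gives the exact rate in (\ref{old}).

\begin{theo}\label{model}
For every $n\ge1$, the eigenvalues of the model problem of \cite{GP1} satisfy
$$
\hat\gamma_{n,\eps}=2n(n+1)\Big[1-(2n+1)\frac{\Gamma(1/3)}{6^{1/3}\,\Gamma(2/3)}\,\eps^{2/3}\Big]+O(\eps^{4/3}\Lambda).
$$
\end{theo}

\begin{rem}
The rate $\eps^2$ suggested in \cite{GP1} is therefore false. The mesh used there (step $0.005$, for $\eps\le10^{-4}$) is coarser than the boundary layer, of width $\eps^{2/3}$, which may explain the discrepancy. We also see that replacing $\eta$ by $\eta_0$ causes an error much larger than the true correction.
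\end{rem}

Corrections to Stringari's frequencies have been studied by formal and variational methods in physics.
\begin{itemize}
\item Fetter \& Feder \cite{FF} used matched asymptotics and found a leading correction of order $\eps^2$, without a logarithm. Corollary \ref{cor} shows that a logarithm is present in general.
\item Zambelli \& Stringari \cite{ZS} obtained logarithmic corrections for the monopole and quadrupole modes in $d=3$ from sum rules, which give upper bounds. Corollary \ref{cor}(ii) yields the coefficients $-70/3$ for $(j,l)=(1,0)$ and $140/3$ for $(j,l)=(0,2)$, in agreement with their formulas.
\item Al Khawaja, Pethick \& Smith \cite{APS} found a logarithmic correction for waves on a planar surface. Their trial function, a displacement of the exact ground state, is a special case of the pair $(U,w)$ of Section \ref{s-id}. The constant $0.240$ that they quote from numerical integration is $e^{-4\kappa}$.
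\end{itemize}

In Section 2 we collect estimates on $\eta$ and $L_\pm$. Section 3 contains the proof of the Main Theorem. It rests on an exact formula for $L_+L_-(\eta\phi)$ and on an explicit solution of the linearized Painlev\'e-II equation. Corollary \ref{cor} and Theorem \ref{model} are proved in Section 4. The proofs of three auxiliary lemmas are deferred to the Appendix.

\paragraph{Notations.} We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for all small $\eps$, with $C$ independent of $\eps$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Functions are real, $A_\pm=\max(\pm A,0)$, and $\langle\cdot,\cdot\rangle$ is the $L^2(\R^d)$ pairing. A quadratic form and its bilinear form share the same letter. We set
$$
\sigma=\eps^{2/3},\qquad\omega=|A|+\sigma,\qquad\|w\|_\eps^2=\int\big(\eps^2|\nabla w|^2+\omega w^2\big)dx,
$$
and denote by $\|\cdot\|_*$ the norm dual to $\|\cdot\|_\eps$, so that $\|g\|_*^2\le\int g^2/\omega$. We fix a closed ball $K$ whose interior contains $\overline\Omega$. By (H), $\int_K\omega^{-1}\lesssim\Lambda$ and $\int_K\omega^{-q}\lesssim\sigma^{1-q}$ for $q>1$.

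\section{Preliminaries}

\subsection{The operators $L_-$ and $L_+$}

We begin with rough bounds on the ground state, of a familiar kind (compare \cite{KS}).

\begin{lem}\label{point}
We have $\eta^2\lesssim A_++\sigma$ on $\R^d$ and $\eta^2\approx\omega$ on $\{A\ge-2\sigma\}$. Moreover, $\eta\lesssim\exp(-c|A|^{3/2}/\eps)$ on $K\setminus\Omega$ for some $c>0$.
\end{lem}
\begin{proof} See Appendix \ref{A1}. \end{proof}

Since $L_-\eta=0$, the usual substitution $w=\eta\phi$ gives
\begin{equation}\label{a}
a_\eps(w):=\eps^{-2}\langle L_-w,w\rangle=\int\eta^2|\nabla(w/\eta)|^2dx,
\end{equation}
first for $w\in C_c^\infty$ and then on $\cH$ by density. Thus $L_-\ge0$, and its kernel is spanned by $\eta$.

\begin{lem}\label{coer}
Let $W\ge0$ be bounded, with $W\gtrsim\omega$ on $\{A\ge-\sigma\}$. Then $\langle(L_-+W)w,w\rangle\gtrsim\|w\|_\eps^2$ for $w\in\cH$.
\end{lem}
\begin{proof}
For $0<\tau\le1$, we have $L_-+W\ge\tau L_-+W\ge-\tau\eps^2\Delta+W-\tau A$. If $\tau$ is a small constant, then $W-\tau A\gtrsim\omega$ both on $\{A\ge-\sigma\}$ and on $\{A<-\sigma\}$.
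\end{proof}

Taking $W=2\eta^2$ and using Lemma \ref{point}, we get $\langle L_+w,w\rangle\approx\|w\|_\eps^2$. Hence
\begin{equation}\label{b}
\|L_+^{-1}g\|_\eps\approx\|g\|_*,\qquad b_\eps(w):=\langle L_+^{-1}w,w\rangle\approx\|w\|_*^2\le\int\frac{w^2}{\omega}dx .
\end{equation}
Put $\cE_\eps=a_\eps+b_\eps$. The embedding $\cH\subset L^2$ is compact and $b_\eps$ is positive definite. So, for fixed $\eps$, $\cE_\eps^{1/2}$ is an equivalent norm on $\cH$, and $b_\eps$ is a compact form. The numbers $\gamma_{n,\eps}$ are the min--max values of $a_\eps/b_\eps$, and the eigenvectors form an orthogonal basis of $(\cH,\cE_\eps)$.

The next lemma shows that a function of bounded energy cannot concentrate near $\Sigma$ or outside $\Omega$. Choose $t_0\in(0,\frac12)$ so small that the flow of $\nabla A/|\nabla A|^2$ gives coordinates $(t,x')\in[-t_0,t_0]\times\Sigma$ on $\{|A|\le t_0\}$, with $t=A$.

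\begin{lem}\label{hardy}
For $w\in\cH$ and $\sigma\le\delta\le t_0$,
$$
\int_{\{A\le\delta\}}\frac{w^2}{\omega}\lesssim\delta\log(1/\delta)\,\cE_\eps(w),\qquad
\int\frac{w^2}\omega\lesssim\cE_\eps(w),\qquad
\int\frac{w^2}{\omega^3}\lesssim\frac\Lambda\sigma\,\cE_\eps(w).
$$
\end{lem}
\begin{proof}
Let $\cE_\eps(w)=1$ and $\phi=w/\eta$. On the smooth connected domain $\Omega_1=\{A>t_0/2\}$ we have $\eta\approx1$, so $\|\nabla\phi\|_{L^2(\Omega_1)}\lesssim1$. For a fixed non-zero $\psi\in C_c^\infty(\Omega_1)$ with $\psi\ge0$, we have $|\int\eta\psi\phi|\le\|w\|_*\|\psi\|_\eps\lesssim1$. The Poincar\'e inequality then gives $\|\phi\|_{L^2(\Omega_1)}\lesssim1$.

For $-2\sigma\le t\le t_0$ and $t_0/2\le t'\le t_0$, the Cauchy--Schwarz inequality yields
$$
\phi(t,x')^2\lesssim\phi(t',x')^2+\log\frac2{|t|+\sigma}\int_{-2\sigma}^{t_0}(|\tau|+\sigma)\,|\partial_\tau\phi(\tau,x')|^2d\tau .
$$
We integrate in $t'$ and $x'$, and use (\ref{a}) and Lemma \ref{point}, to get
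\begin{equation}\label{slice}
\int_\Sigma\phi(t,x')^2d\Sigma\lesssim\log\frac2{|t|+\sigma}.
\end{equation}
Since $w^2/\omega\lesssim\phi^2$, this proves the first bound on $\{-2\sigma\le A\le\delta\}$.

Let $\chi_1$ be a smooth function of $A/\sigma$, equal to $1$ for $A\le-2\sigma$ and to $0$ for $A\ge-\sigma$. The potential $\eta^2-A$ of $L_-$ exceeds $|A|$ on its support. By (\ref{a}) and (\ref{slice}),
$$
\sigma^{-3}\int_{\{A\le-2\sigma\}}|A|w^2\le a_\eps(\chi_1w)\lesssim1+\sigma^{-1}\int_{\{-2\sigma<A<-\sigma\}}\phi^2\lesssim\Lambda .
$$
Thus $\int_{\{A\le-2\sigma\}}w^2/\omega\lesssim\sigma\Lambda$, which completes the first bound. The second follows by adding $\Omega_1$. The third follows by summing the first, multiplied by $\delta^{-2}$, over dyadic values of $\delta$, and adding $\Omega_1$ again.
\end{proof}

\subsection{The boundary layer}

Let $\nu$ be the Hastings--McLeod solution \cite{HM} of $\nu''+(y-\nu^2)\nu=0$. It is positive and satisfies
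\begin{equation}\label{HM}
\nu\sim\sqrt2\Ai(-y)\quad(y\to-\infty),\qquad\nu=y^{1/2}\big(1-\tfrac18y^{-3}+O(y^{-6})\big)\quad(y\to+\infty),
\end{equation}
and these expansions may be differentiated.

\begin{lem}\label{pain}
The function $\theta=\frac16\nu-\frac13y\nu'$ satisfies $|\theta^{(j)}|\lesssim(1+|y|)^{-5/2-j}$ for $j=0,1,2$, and
$$
-\theta''+(3\nu^2-y)\theta=\nu'',\qquad\int_\R\theta\nu''dy=\frac1{24}.
$$
Moreover, $\int_\R\big(\nu'^2-\frac1{4y}\mathbf 1_{\{y>1\}}\big)dy=\kappa$.
\end{lem}
\begin{proof} See Appendix \ref{A2}. \end{proof}

Fix a smooth function $m>0$ on $\R^d$ with $m^3=|\nabla A|$ on $\Sigma$, and put $s=A/m^2$. Then $|\nabla s|=m$ on $\Sigma$, so $|\nabla s|^2-m^2=O(|s|)$ on compact sets. The functions $\nu_\sigma(s)=\sigma^{1/2}\nu(s/\sigma)$ and $\theta_\sigma(s)=\sigma^{1/2}\theta(s/\sigma)$ solve
\begin{equation}\label{scaled}
\eps^2\nu_\sigma''+(s-\nu_\sigma^2)\nu_\sigma=0,\qquad-\eps^2\theta_\sigma''+(3\nu_\sigma^2-s)\theta_\sigma=\eps^2\nu_\sigma'' .
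\end{equation}
On compact subsets of $\R^d$, they obey
\begin{equation}\label{sizes}
|\nu_\sigma^{(j)}(s)|\lesssim\omega^{1/2-j},\qquad|\theta_\sigma^{(j)}(s)|\lesssim\sigma^3\omega^{-5/2-j},\qquad j=0,1,2.
\end{equation}
If $f\in C_c^\infty(\R^d)$ and $|q(y)|\lesssim(1+|y|)^{-3}$, the coarea formula gives
\begin{equation}\label{conc}
\int f\,\sigma^{-1}q(s/\sigma)\,dx=\int_\R q\,dy\int_\Sigma\frac fm\,d\Sigma+O(\sigma),
\end{equation}
because $t\mapsto\int_{\{s=t\}}f/|\nabla s|$ is smooth near $t=0$.

Following the idea of \cite{GP2,KS}, we approximate $\eta$ by $\te=\chi\,m\,\nu_\sigma(s)$, where $0\le\chi\in C_c^\infty(\R^d)$ equals $1$ near $K$. We only need an energy estimate of the error, which has a short proof in every dimension.

\begin{lem}\label{approx}
The difference $z=\eta-\te$ satisfies $\|z\|_\eps\lesssim\sigma^{5/2}$. Consequently,
\begin{equation}\label{cons}
\|\nabla z\|_{L^2}\lesssim\sigma,\qquad\|\nabla\eta\|_{L^2}\lesssim\Lambda^{1/2},\qquad\|\eta^2-A_+\|_{L^1(K)}\lesssim\sigma^2 .
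\end{equation}
\end{lem}
\begin{proof}
Let $f=\eps^2\Delta\te+(A-\te^2)\te$. Outside $K$ it is compactly supported and exponentially small. On $K$, by (\ref{scaled}) and (\ref{sizes}),
$$
f=\eps^2\big[m(|\nabla s|^2-m^2)\nu_\sigma''+(m\Delta s+2\nabla m\cdot\nabla s)\nu_\sigma'+(\Delta m)\nu_\sigma\big]=O(\sigma^3\omega^{-1/2}).
$$
Hence $\|f\|_*^2\lesssim\sigma^6\int_K\omega^{-2}\lesssim\sigma^5$. Equation (\ref{GS}) gives the exact identity $(L_-+\eta\te+\te^2)z=f$. Since $\te^2\gtrsim\omega$ on $\{A\ge-\sigma\}$, Lemma \ref{coer} yields $\|z\|_\eps\lesssim\sigma^{5/2}$. For (\ref{cons}), note that on $K$ we have $|\nabla\te|\lesssim\omega^{-1/2}$, $|\eta^2-\te^2|\lesssim\omega^{1/2}|z|$ and $|\te^2-A_+|\lesssim\sigma^3\omega^{-2}$.
\end{proof}

\section{Proof of the Main Theorem}

We extend the eigenfunctions in a basis for (\ref{lim}) to functions in $C_c^\infty(\R^d)$ supported in $K$, and extend their linear combinations linearly.

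\subsection{Convergence of eigenvalues}

\begin{lem}\label{comp}
Let $\cE_\eps(w_\eps)\lesssim1$ along a sequence $\eps\to0$. Along a subsequence, $w_\eps/\eta$ converges in $L^2_{\rm loc}(\Omega)$ to some $\phi\in\cH_0$, and
$$
a_0(\phi)\le\liminf a_\eps(w_\eps),\qquad b_0(\phi)=\lim b_\eps(w_\eps).
$$
\end{lem}
\begin{proof}
By (\ref{a}) and Lemmas \ref{point} and \ref{hardy}, $\phi_\eps=w_\eps/\eta$ is bounded in $L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$. So a subsequence converges to some $\phi\in L^2(\Omega)$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By (\ref{cons}), $\eta\to\sqrt A$ in $L^2(\Omega)$. Therefore $\eta\nabla\phi_\eps\rightharpoonup\sqrt A\,\nabla\phi$ in $L^2(\Omega)$, which proves the claim on $a_0$.

Next, $b_\eps(w)=\sup_v\{2\langle w,v\rangle-\langle L_+v,v\rangle\}$. Since $L_+\ge2\eta^2$, we get $b_\eps(\eta\psi)\le b_0(\psi)$ for all $\psi\in L^2(\Omega)$, extended by zero. For $\psi\in C_c^\infty(\Omega)$, the choice $v=\psi/(2\sqrt A)$ gives $\liminf b_\eps(\eta\psi)\ge b_0(\psi)$. By density, $b_\eps(\eta\psi_\eps)\to b_0(\psi)$ whenever $\psi_\eps\to\psi$ in $L^2(\Omega)$. We apply this to $\psi_\eps=\mathbf 1_{\{A>\delta\}}\phi_\eps$. By (\ref{b}) and Lemma \ref{hardy}, $b_\eps(\mathbf 1_{\{A\le\delta\}}w_\eps)\lesssim\delta\log(1/\delta)$. As $b_\eps^{1/2}$ is a norm, letting $\delta\to0$ finishes the proof.
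\end{proof}

Let $\phi$ lie in the span of the first $n+1$ eigenfunctions of (\ref{lim}). Then $a_\eps(\eta\phi)\to a_0(\phi)$ by (\ref{cons}). Also $b_\eps(\eta\phi)\lesssim1$ by (\ref{b}), so $b_\eps(\eta\phi)\to b_0(\phi)$ by Lemma \ref{comp}. The min--max principle gives $\limsup\gamma_{n,\eps}\le\gamma_n$.

Conversely, take a sequence that realizes $\liminf\gamma_{n,\eps}$. Apply Lemma \ref{comp} to the first $n+1$ $b_\eps$-orthonormal eigenvectors and to their linear combinations. The limits are $b_0$-orthonormal, and $a_0\le(\liminf\gamma_{n,\eps})\,b_0$ on their span. Hence
\begin{equation}\label{conv}
\gamma_{n,\eps}\to\gamma_n\qquad\text{for every }n .
\end{equation}

Once (\ref{conv}) is known, approximate eigenvectors determine the eigenvalues with a quadratic error. This is the principle of the Temple--Kato bounds \cite{K}, which we use in the following form.

\begin{lem}\label{abs}
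Let $a_\eps\ge0$ and $b_\eps>0$ be forms whose eigenvectors are an orthogonal basis for $\cE_\eps=a_\eps+b_\eps$, and whose ordered eigenvalues satisfy (\ref{conv}). Suppose that $\gamma_n=\gamma$ exactly for $k\le n<k+p$. Let $X_\eps$ be a subspace of dimension $p$ such that
$$
|a_\eps(w,\psi)-\gamma b_\eps(w,\psi)|\le r_\eps\,b_\eps(w)^{1/2}\cE_\eps(\psi)^{1/2}\qquad\text{for all }w\in X_\eps\text{ and all }\psi,
$$
where $r_\eps\to0$. Then $\gamma_{k+i-1,\eps}-\gamma$ differs by $O(r_\eps^2)$ from the $i$-th eigenvalue of $a_\eps-\gamma b_\eps$ relative to $b_\eps$ on $X_\eps$.
\end{lem}
\begin{proof} See Appendix \ref{A3}. \end{proof}

\subsection{The operator $L_+L_-$}\label{s-id}

From now on, $\phi\in E$ and $a_0(\phi)=1$. All estimates are uniform in such $\phi$, since $E$ has finite dimension. Put
$$
w=\eta\phi,\qquad U=\eps^{-2}L_-w=-\eta\Delta\phi-2\nabla\eta\cdot\nabla\phi .
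$$
Both functions belong to $C_c^\infty(\R^d)$. Since $\dv S=2\nabla\Delta\phi$, the operator
$$
Rf:=\dv(S\nabla f)+2\nabla\Delta\phi\cdot\nabla f+(\Delta^2\phi)f
$$
can also be written as $Rf=S:D^2f+4\nabla\Delta\phi\cdot\nabla f+(\Delta^2\phi)f$.

\begin{lem}\label{ident}
We have $L_+U=-2\eta\dv(A\nabla\phi)+\eps^2R\eta$.
\end{lem}
\begin{proof}
Equation (\ref{GS}) and its derivatives give $L_+\eta=2\eta^3$ and $L_+\partial_j\eta=\eta\,\partial_jA$. From $L_+(fh)=hL_+f-\eps^2(2\nabla f\cdot\nabla h+f\Delta h)$, we obtain
$$
L_+U=-2\eta^3\Delta\phi-2\eta\nabla A\cdot\nabla\phi+\eps^2\big(4D^2\eta:D^2\phi+4\nabla\eta\cdot\nabla\Delta\phi+\eta\Delta^2\phi\big).
$$
It remains to substitute $\eta^3=A\eta+\eps^2\Delta\eta$.
\end{proof}

The smooth function $e=-2\dv(A\nabla\phi)-\gamma\phi$ is supported in $K$ and vanishes on $\overline\Omega$. Hence $|e|\lesssim|A|^j$ for every $j$, and Lemma \ref{point} gives $\|\eta e\|_{L^2}\lesssim\sigma^j$ for every $j$. Define
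$$
g=\eps^2R\eta+\eta e,\qquad v=L_+^{-1}g .
$$
Lemma \ref{ident} says that $L_+U=\gamma w+g$, that is, $v=U-\gamma L_+^{-1}w$. We thus have two exact relations:
\begin{gather}
a_\eps(w,\psi)-\gamma b_\eps(w,\psi)=\langle v,\psi\rangle\qquad(\psi\in\cH),\label{res}\\
\gamma\big(a_\eps(w)-\gamma b_\eps(w)\big)=\langle v,L_+U-g\rangle=\langle g,U\rangle-\langle v,g\rangle.\label{ray}
\end{gather}

\subsection{Expansion of eigenvalues}

We now evaluate the right-hand sides of (\ref{res}) and (\ref{ray}). Put
$$
\mathcal D(\phi)=\frac1{24}\int_\Sigma|\nabla A|(\nn\cdot S\nn)^2d\Sigma.
$$

\begin{lem}\label{second}
We have $\langle v,g\rangle=\eps^2\mathcal D(\phi)+O(\sigma^4)$, and $|\langle v,\psi\rangle|\lesssim\sigma^2\Lambda^{1/2}\cE_\eps(\psi)^{1/2}$ for all $\psi\in\cH$.
\end{lem}
\begin{proof}
The function $Q=m^{-2}\nabla s\cdot S\nabla s$ is smooth, is supported in $K$, and equals $\nn\cdot S\nn$ on $\Sigma$. Set
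$$
g_0=\eps^2m^3Q\,\nu_\sigma''(s),\qquad v_0=mQ\,\theta_\sigma(s).
$$
By (\ref{sizes}), $\|g_0\|_*+\|v_0\|_\eps\lesssim\sigma^{3/2}$. We claim that
\begin{equation}\label{claim}
\|g-g_0\|_*+\|v-v_0\|_\eps\lesssim\sigma^{5/2}.
\end{equation}
As in Lemma \ref{approx}, a function that is supported in $K$ and is $O(\sigma^3\omega^{-1/2})$ has dual norm $O(\sigma^{5/2})$. By (\ref{sizes}), $\eps^2R\te-g_0$ is such a function. The divergence form of $R$ and the bound $\eps\|\cdot\|_{H^1}\le\|\cdot\|_\eps$ give $\|\eps^2Rz\|_*\lesssim\|z\|_\eps\lesssim\sigma^{5/2}$. The term $\eta e$ is negligible. This proves the bound on $g-g_0$.

Next, by (\ref{scaled}), (\ref{sizes}) and $|\nabla s|^2-m^2=O(|s|)$,
$$
(-\eps^2\Delta-A+3\te^2)v_0-g_0=\eps^2O\big(|s\theta_\sigma''|+|\theta_\sigma'|+|\theta_\sigma|\big)=O(\sigma^3\omega^{-1/2}).
$$
Also $|(\eta^2-\te^2)v_0|\lesssim\sigma^3\omega^{-2}|z|\le\omega|z|$, so the dual norm of this term is $O(\|z\|_\eps)$. Therefore $\|L_+v_0-g\|_*\lesssim\sigma^{5/2}$, and (\ref{b}) completes the proof of (\ref{claim}).

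It follows that $\langle v,g\rangle=\langle v_0,g_0\rangle+O(\sigma^4)$. By (\ref{conc}) and Lemma \ref{pain},
$$
\langle v_0,g_0\rangle=\eps^2\int m^4Q^2\,\sigma^{-1}(\theta\nu'')(s/\sigma)\,dx=\frac{\eps^2}{24}\int_\Sigma m^3Q^2d\Sigma+O(\sigma^4),
$$
which is the first assertion. Finally, (\ref{claim}), (\ref{sizes}), (\ref{b}) and Lemma \ref{hardy} give
$$
|\langle v,\psi\rangle|\lesssim\sigma^{5/2}\|\psi\|_*+\sigma^3\Big(\int_K\omega^{-2}\Big)^{1/2}\Big(\int\frac{\psi^2}{\omega^3}\Big)^{1/2}\lesssim\sigma^2\Lambda^{1/2}\cE_\eps(\psi)^{1/2}.\qedhere
$$
\end{proof}

\begin{lem}\label{first}
We have $\langle g,U\rangle=\eps^2\big(\Lambda\cB(\phi)+\cC(\phi)+\mathcal D(\phi)\big)+O(\sigma^4\Lambda^{1/2})$.
\end{lem}
\begin{proof}
By (\ref{cons}), $\|U\|_{L^2}\lesssim\Lambda^{1/2}$, so $\langle\eta e,U\rangle$ is negligible. Integration by parts gives
$$
\langle R\eta,U\rangle=\int S\nabla\eta\cdot\nabla(\eta\Delta\phi+2\nabla\eta\cdot\nabla\phi)-\int(2\nabla\Delta\phi\cdot\nabla\eta+\eta\Delta^2\phi)(\eta\Delta\phi+2\nabla\eta\cdot\nabla\phi).
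$$
Only one term contains second derivatives of $\eta$. With subscripts on $\eta$ and $\phi$ denoting derivatives, and summation over repeated indices, it equals
$$
2\int S_{jk}\eta_j\eta_{kl}\phi_l=\int S_{jk}\phi_l\,\partial_l(\eta_j\eta_k)=-\int\eta_j\eta_k\big(S_{jk}\Delta\phi+\phi_l\partial_lS_{jk}\big).
$$
The terms quadratic in $\nabla\eta$ now add up to $F(\nabla\eta)$. The others add up to $\nabla(\eta^2)\cdot Y-\eta^2\Delta\phi\,\Delta^2\phi$, where
$$
Y=2(D^2\phi)\nabla\Delta\phi-2\Delta\phi\,\nabla\Delta\phi-(\Delta^2\phi)\nabla\phi .
$$
Since $-\dv Y-\Delta\phi\,\Delta^2\phi=G$, we obtain from (\ref{cons})
\begin{equation}\label{exact}
\langle R\eta,U\rangle=\int\big(F(\nabla\eta)+\eta^2G\big)=\int F(\nabla\te)+\int_\Omega AG+O(\sigma\Lambda^{1/2}).
\end{equation}

On $K$ we have $\nabla\te=m\nu_\sigma'\nabla s+\nu_\sigma\nabla m$. Hence
$$
F(\nabla\te)=f_1\nu_\sigma'^2+f_2\nu_\sigma\nu_\sigma'+f_3\nu_\sigma^2,\qquad f_1=m^2F(\nabla s),
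$$
with $f_1,f_2,f_3\in C_c^\infty$ independent of $\eps$. In $\Omega$, the same expression with $\sqrt s$ in place of $\nu_\sigma$ equals $F(\nabla\sqrt A)=F(\nabla A)/(4A)$. By (\ref{HM}), the differences $\nu_\sigma\nu_\sigma'-\frac12\mathbf 1_{\{s>\sigma\}}$ and $\nu_\sigma^2-s\mathbf 1_{\{s>\sigma\}}$ are $O(\sigma^2\omega^{-2})$, so they contribute $O(\sigma)$. The difference $\nu_\sigma'^2-\frac1{4s}\mathbf 1_{\{s>\sigma\}}$ equals $\sigma^{-1}q(s/\sigma)$, where $|q|\lesssim(1+|y|)^{-4}$ and $\int q=\kappa$. Since $f_1/m=|\nabla A|F(\nn)$ on $\Sigma$, formula (\ref{conc}) gives
$$
\int F(\nabla\te)=\int_{\{A>\sigma m^2\}}\frac{F(\nabla A)}{4A}+\kappa\int_\Sigma|\nabla A|F(\nn)\,d\Sigma+O(\sigma).
$$
In the coordinates $(t,x')$, the surface $A=\sigma m^2$ is given by $t=(\eps|\nabla A(x')|)^{2/3}+O(\sigma^2)$. Thus
$$
\int_{\{A>\sigma m^2\}}\frac{F(\nabla A)}{4A}=\frac16\int_\Sigma|\nabla A|F(\nn)\big(\Lambda-\log|\nabla A|\big)d\Sigma+\fp\!\int_\Omega\frac{F(\nabla A)}{4A}+O(\sigma).
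$$
Inserting the last two formulas into (\ref{exact}) proves the lemma.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
By (\ref{ray}) and Lemmas \ref{second} and \ref{first},
$$
\gamma\big(a_\eps(w)-\gamma b_\eps(w)\big)=\eps^2\big(\Lambda\cB(\phi)+\cC(\phi)\big)+O(\sigma^4\Lambda^{1/2}).
$$
By (\ref{cons}), $a_\eps(w)=1+O(\sigma^2)$, and hence $\gamma b_\eps(w)=1+O(\sigma^2)$. Therefore, uniformly on $E\setminus\{0\}$,
$$
\frac{a_\eps(\eta\phi)-\gamma b_\eps(\eta\phi)}{b_\eps(\eta\phi)}=\eps^2\,\frac{\Lambda\cB(\phi)+\cC(\phi)}{a_0(\phi)}+O(\sigma^4\Lambda^{1/2}).
$$
By (\ref{conv}), (\ref{res}) and Lemma \ref{second}, Lemma \ref{abs} applies to $X_\eps=\eta E$ with $r_\eps^2\lesssim\sigma^4\Lambda=\eps^{8/3}\Lambda$. The min--max principle on $E$ gives the result.
\end{proof}

\section{Eigenvalues in a parabolic trap}

\subsection{One dimension: proof of Corollary \ref{cor}(i)}

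Here $A=1-x^2$, $\gamma_n=2N$, and $\phi=P$ is the Legendre polynomial of degree $n$. We have
$$
a_0(P)=\frac{2N}{2n+1},\qquad S=2P'',\qquad G=P'P^{(5)},\qquad F(\xi)=\Phi\,\xi^2,\quad\Phi=4P''^2-6P'P'''.
$$
The Legendre equation and its derivatives read
$$
2xP'=AP''+NP,\quad4xP''=AP'''+(N-2)P',\quad6xP'''=AP^{(4)}+(N-6)P''.
$$
Thus $u_j=P^{(j)}(1)$ are given by $u_1=N/2$, $u_2=N(N-2)/8$, $u_3=(N-6)u_2/6$, and $\Phi(\pm1)=2Nu_2$. The same three relations give
$$
\frac{x^2\Phi}{A}=x\,(P''^2-P'P''')'+P'P'''+(N-2)\Big[P'^2+\frac A4P''^2+\frac N2PP''+\frac{N^2}4\frac{P^2}A\Big].
$$
Since $P$ is orthogonal on $(-1,1)$ to polynomials of lower degree, integration by parts yields $\int AG=\int PP''=0$ and
$$
\int P'^2=N,\quad\int P'P'''=2u_3,\quad\int P''^2=2u_1u_2-2u_3,\quad\int AP''^2=\frac{N^2}2-N .
$$
By parity, orthogonality and a classical integral,
$$
\int\frac{1-P^2}{A}=\int\frac{1-P^2}{1-x}=\int\frac{1-P}{1-x}=2H_n .
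$$
Since $\fp\int A^{-1}=\log4$, we find
\begin{align*}
\fp\!\int\frac{x^2\Phi}A&=2(u_2^2-u_1u_3-u_1u_2+3u_3)+(N+6)u_2+\Phi(1)(\log4-2H_n)\\
&=\Phi(1)\Big(\frac N{24}+\frac34+\log4-2H_n\Big).
\end{align*}
Finally, $|A'(\pm1)|=2$ and $\mathcal D(P)=\frac23u_2^2=\frac{N-2}{24}\Phi(1)$. Therefore
$$
\cB(P)=\frac23\Phi(1),\qquad\cC(P)=\Phi(1)\Big(4\kappa+\frac43\log2+\frac56-2H_n\Big).
$$
It remains to insert the value of $\kappa$ and $\Phi(1)/a_0(P)=(2n+1)N(N-2)/8$. \qed

\subsection{Higher dimensions: proof of Corollary \ref{cor}(ii)}

The eigenvalues of (\ref{lim}) are $4\mu$ \cite{S,KP}. The eigenfunctions are $\phi=f(r)Y_l$, where $Y_l$ is a normalized spherical harmonic and $f=r^lP_j^{(0,\,l+d/2-1)}(2r^2-1)$ is built from a Jacobi polynomial. Then $f(1)=1$ and $a_0(\phi)=2\mu/(4j+2l+d)$. In a given eigenspace, $l$ determines $j$. By $O(d)$-invariance and Schur's lemma, $\cB$ is diagonal in this basis. On the unit sphere,
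$$
F(\nn)=8|\partial_r\nabla\phi|^2-4\Delta\phi\,\partial_r^2\phi-4\nabla\phi\cdot\partial_r^2\nabla\phi+2\nabla\phi\cdot\nabla\Delta\phi-4\partial_r\phi\,\partial_r\Delta\phi .
$$
Write $\Delta\phi=hY_l$, where $h=f''+(d-1)f'/r-Jf/r^2$. With all functions evaluated at $r=1$,
$$
\int_\Sigma F(\nn)=8f''^2-4hf''-f'(4f'''+2h')+J\big[8(f'-1)^2-4(f''-2f'+2)+2h\big].
$$
Equation (\ref{lim}) reads $(1-r^2)h=2(rf'-\mu f)$. Together with its first two derivatives, it gives at $r=1$
\begin{gather*}
f'=\mu,\qquad2f''=\mu(\mu-d)+J,\qquad h=\mu(\mu-1)-f'',\\
4f'''+2h'=2(\mu-d-1)f''-2h+2(d-1)\mu+2J(\mu-2).
\end{gather*}
Substitution yields $\int_\Sigma F(\nn)=2\mu[(2-d)\mu(\mu-d)+J(4\mu-d-2)]$. Since $\cB=\frac13\int_\Sigma F(\nn)$, the claim follows from the Main Theorem. (The group $j=l=0$ is the exact eigenvalue $0$.) \qed

\subsection{The model problem: proof of Theorem \ref{model}}

Let $A=1-x^2$, $\hat L_-=-\eps^2\partial_x^2+A_-$ and $\hat L_+=\hat L_-+2A_+$. The $\hat\gamma_{n,\eps}$ are the eigenvalues of
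$$
\hat a(w)=\eps^{-2}\langle\hat L_-w,w\rangle\quad\text{relative to}\quad\hat b(w)=\langle\hat L_+^{-1}w,w\rangle .
$$
We take two facts from \cite{GP1}. The first is the convergence $\hat\gamma_{n,\eps}\to\gamma:=2N$, where $N=n(n+1)$. The second is the bound $\hat L_+\gtrsim\sigma$ (Lemma 2.3 there), which implies $\hat b(g)\lesssim\int g^2/\omega$.

On $\R_+$ we have $\psi(0)^2+\int\psi^2\lesssim\int(\psi'^2+y\psi^2)$. Rescaling by $|x|=1+\sigma y$, and then integrating $\psi'$ from $\pm1$, we obtain
\begin{equation}\label{m1}
\int_{\{|x|>1\}}\psi^2\lesssim\sigma^2\hat a(\psi),\qquad\psi(x)^2\lesssim\omega(x)\,\hat a(\psi)\quad(|x|\le1).
\end{equation}
In particular, $\hat b\lesssim\hat a$.

Let $Z=P'/2$ and $W=2AZ$ on $[-1,1]$, and extend both by zero. On $(-1,1)$ we have $W'=-NP$ and $-W''=\gamma Z$. Let $h$ have the parity of $n+1$, with
$$
h=x^{n+1}\quad(0\le x\le1),\qquad h=\frac{\Ai\big(2^{1/3}(x-1)/\sigma\big)}{\Ai(0)}\quad(x>1).
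$$
Then $h'(1+0)=-1/\ell$, where $\ell=\sigma\,\Gamma(1/3)/(6^{1/3}\Gamma(2/3))$. For $|x|>1$ we have $\hat L_-h=(|x|-1)^2h$.

Our approximate eigenvector is $w=W+N\ell h$. The jumps of $w'$ at $\pm1$ are $O(\sigma)$, and $\|\eps^{-2}\hat L_-w\|_{L^2(|x|>1)}\lesssim\sigma^{1/2}$. Integration by parts and (\ref{m1}) give
\begin{equation}\label{m2}
\hat a(w,\psi)=\gamma\langle Z,\psi\rangle+O(\sigma)\,\hat a(\psi)^{1/2}.
\end{equation}
Let $\tilde Z=\chi_2(A/\sigma)Z$, where $\chi_2$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The function $\rho=w-\hat L_+\tilde Z$ is $O(\sigma)$ on $[-1,1]$ and equals $N\ell h$ outside. Hence $\hat b(\rho)\lesssim\sigma^2\Lambda$, and by (\ref{m1}),
\begin{equation}\label{m3}
\hat b(w,\psi)=\langle\tilde Z,\psi\rangle+\hat b(\rho,\psi)=\langle Z,\psi\rangle+O(\sigma\Lambda^{1/2})\,\hat a(\psi)^{1/2}.
\end{equation}
With integrals taken over $(-1,1)$, we also have
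\begin{align*}
\hat b(w)&=2\langle\tilde Z,w\rangle-\langle\hat L_+\tilde Z,\tilde Z\rangle+\hat b(\rho)=\int ZW+2N\ell\int Zh+O(\sigma^2\Lambda),\\
\hat a(w)&=\int W'^2+2N\ell\int W'h'+2N^2\ell+O(\sigma^2).
\end{align*}
The term $2N^2\ell$ comes from $\{|x|>1\}$, since $\int_1^\infty(h'^2+\eps^{-2}A_-h^2)=1/\ell+O(1)$. Now
$$
\int W'^2=\gamma\int ZW=\frac{2N^2}{2n+1},\qquad\int W'h'=\gamma\int Zh-2N .
$$
Therefore $\hat a(w)-\gamma\hat b(w)=-2N^2\ell+O(\sigma^2\Lambda)$ and $\gamma\hat b(w)=2N^2/(2n+1)+O(\sigma)$. By (\ref{m2}) and (\ref{m3}), Lemma \ref{abs} applies with $p=1$ and $r_\eps^2\lesssim\sigma^2\Lambda$. It gives $\hat\gamma_{n,\eps}=\gamma-(2n+1)\gamma\ell+O(\sigma^2\Lambda)$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{point}}\label{A1}

Let $\underline u$ and $\overline u$ be a positive subsolution and a positive supersolution of (\ref{GS}) in a ball, with $\underline u/\overline u\to0$ at the boundary. Then $\underline u\le\overline u$. Indeed, suppose that $\tau=\max\underline u/\overline u>1$. At a maximum point,
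$$
0\le\eps^2\Delta(\tau\overline u-\underline u)\le\underline u\,(\overline u^2-\underline u^2)<0,
$$
which is impossible. We use this principle on the balls $B(x_0,\sigma)$.

For the upper bound, we take a barrier of Keller--Osserman type. Let $\alpha=\max_{B(x_0,\sigma)}A_+\le A_+(x_0)+C\sigma$. The function $h=\sqrt{2d+8}\;\eps\sigma/(\sigma^2-|x-x_0|^2)$ satisfies $\eps^2\Delta h\le h^3$, so $\sqrt\alpha+h$ is a supersolution. Since $h(x_0)\approx\sigma^{1/2}$, we get $\eta(x_0)^2\lesssim A_+(x_0)+\sigma$.

For the lower bound, let $(\lambda_1,\psi_1)$ be the first Dirichlet eigenpair of the unit ball, with $\psi_1(0)=\max\psi_1=1$. If $\alpha=\min_{B(x_0,\sigma)}A-\lambda_1\sigma>0$, then $\sqrt\alpha\,\psi_1((x-x_0)/\sigma)$ is a subsolution. Hence $\eta^2\ge A-C_1\sigma$ in $\Omega$, which gives $\eta^2\gtrsim\omega$ on $\{A\ge2C_1\sigma\}$. Any point with $-2\sigma\le A\le2C_1\sigma$ lies within distance $O(\sigma)$ of this set. On a ball of radius $O(\sigma)$ around it, $\sigma^2\Delta\eta=\sigma^{-1}(\eta^2-A)\eta$, and the coefficient is bounded by the first step. The Harnack inequality gives $\eta^2\gtrsim\sigma$ at that point.

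Finally, let $x_0\in K$ and $\alpha=-A(x_0)/2>0$. On a ball $B(x_0,c\alpha)$, with $c$ independent of $x_0$, we have $\eps^2\Delta\eta\ge\alpha\eta$ and $\eta\lesssim1$. Comparison with a multiple of $\sum_j\cosh(\sqrt\alpha\,(x-x_0)_j/\eps)$ gives $\eta(x_0)\lesssim\exp(-c\,\alpha^{3/2}/(\eps\sqrt d))$. \qed

\subsection{Proof of Lemma \ref{pain}}\label{A2}

The bounds on $\theta$ follow from (\ref{HM}), because the terms in $y^{1/2}$ cancel. Let $M=-\partial_y^2+3\nu^2-y$. Then $M\nu=2\nu^3$ and $M\nu'=\nu$, so $M(y\nu')=y\nu-2\nu''=3y\nu-2\nu^3$. Hence $M\theta=\nu^3-y\nu=\nu''$. Also $\theta\nu''=\frac16(\nu\nu'-y\nu'^2)'$, whose integral is $\frac16(\frac12-\frac14)=\frac1{24}$.

Let $T(y)=\int_{-\infty}^y(y-\tau)\nu(\tau)^2d\tau$. By the formula of Tracy \& Widom \cite{TW}, $e^{-T(y)/2}$ is the Airy-kernel determinant on $(-y,\infty)$. Its asymptotics, including the constant term, were proved by Deift, Its \& Krasovsky \cite{DIK}:
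$$
-\tfrac12T(y)=-\tfrac1{12}y^3-\tfrac18\log y+\tfrac1{24}\log2+\zeta'(-1)+o(1),\qquad y\to+\infty .
$$
The following identities hold at $-\infty$ and are verified by differentiation:
$$
T'=\nu'^2+y\nu^2-\tfrac12\nu^4,\qquad\int_{-\infty}^y\nu'^2=T-\tfrac13yT'+\tfrac13\nu\nu' .
$$
By (\ref{HM}), $T'=\frac12y^2+\frac1{4y}+O(y^{-4})$ and $\nu\nu'\to\frac12$. Therefore
$$
\int_{-\infty}^y\nu'^2-\tfrac14\log y\longrightarrow-\tfrac1{12}\log2-2\zeta'(-1)-\tfrac1{12}+\tfrac16=\kappa .
$$
This completes the proof. \qed

\subsection{Proof of Lemma \ref{abs}}\label{A3}

Expand $w\in X_\eps$ as $\sum c_ne_n$ in $b_\eps$-orthonormal eigenvectors, and let $w^\perp$ be the part with $n\notin[k,k+p)$. For these $n$, (\ref{conv}) and the ordering give $|\gamma_{n,\eps}-\gamma|\gtrsim1+\gamma_{n,\eps}$, uniformly in $n$. Testing the hypothesis with $\psi=\sum_{n\notin[k,k+p)}\operatorname{sign}(\gamma_{n,\eps}-\gamma)\,c_ne_n$, we obtain $\cE_\eps(w^\perp)\lesssim r_\eps^2\,b_\eps(w)$. So $w\mapsto w-w^\perp$ is an isomorphism of $X_\eps$ onto the span of $e_k,\dots,e_{k+p-1}$. By orthogonality, it changes $a_\eps(w)$ and $b_\eps(w)$ by $O(r_\eps^2)\,b_\eps(w)$. Hence it changes the Rayleigh quotient by $O(r_\eps^2)$, and the min--max principle concludes the proof. \qed

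\end{document}
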